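# A short proof of the finiteness properties of asymptotically rigid handlebody groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domingo-Zubiaga proved that the asymptotically rigid handlebody group $\mathcal H_{d,r}(O,Y)$ is of type $F_\infty$ for $d\ge2$, and of type $F_{r-1}$ but not $FP_r$ for $d=1$. We give a short proof of both statements. The connectivity of the descending links follows from one induction and two elementary surgeries. No connectivity theorem for a complex of discs, curves, arcs or tethers is assumed.

## 1. Introduction

A *spotted handlebody* is an oriented three-dimensional handlebody with finitely many disjoint parametrized discs, its *spots*, in the boundary. Fix $d,r\ge1$, a handlebody $O$ with $r$ spots, and a solid torus $Y$ with spots $A_0,\dots,A_d$. Glue a copy of $Y$ along $A_0$ to each spot of $O$, then a copy to each free spot of the result, and so on. The gluings use the parametrizations and respect orientations. Call the resulting manifold $T$.

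The copies of $Y$ are the *pieces* of $T$, and each piece has $d$ *children*. A *suited* handlebody of *height* $k$ is a connected union of $O$ and $k$ pieces. It has genus $g(O)+k$ and has $r+k(d-1)$ spots.

A map is *rigid* on a piece if it carries it to a piece by the identification of both with $Y$. A homeomorphism of $T$ is *asymptotically rigid* if it carries some suited handlebody $M$ onto a suited handlebody and is rigid on every piece outside $M$. The isotopy classes of these homeomorphisms form the group $G=\mathcal H_{d,r}(O,Y)$.

**Theorem A** (Domingo-Zubiaga [DZ1, Theorems I and II]). *If $d\ge2$, then $G$ is of type $F_\infty$. If $d=1$, then $G$ is of type $F_{r-1}$ but not of type $FP_r$.*

**Previous work.** The proof in [DZ1] follows the proofs for surfaces in [ABFPW] and [ABKL], which build on [GLU]. It applies Brown's criterion to a Stein–Farley cube complex whose descending links are complete joins over a "piece complex". Most of the work lies in showing that the piece complex is highly connected. That argument starts from connectivity theorems of Hatcher–Wahl [HW] and Skipper–Wu [SW]. It passes through twelve auxiliary complexes, using the colouring lemma, two fibre theorems, a nerve theorem, flows and several bad simplex arguments. I know of no other proof of Theorem A; the sequel [DZ2] quotes the same connectivity theorem.

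**What is new.** The contribution is the proof, and chiefly the direct proof of the connectivity theorem (Theorem B in §3). The vertices of the piece complex are genus-one subsurfaces containing $d$ boundary circles; we call them *blocks*. To contract a sphere in this complex, we move it off one handle, and then off $d$ arcs joining that handle to the boundary. It then lies in the link of a block. The same argument with $d=0$ supplies the required connectivity of the complex of handles. The only other complex needed is that of nonseparating meridians. The resulting bound equals that of [DZ1, Theorem 3.9] for $d=1,2$ and is slightly better for $d\ge3$.

We also use a directed poset in place of the cube complex, and carry labels through the induction in place of the complete join. No result of [DZ1] is used.

**Sources of ideas.** Lemma 1(a) is the usual link argument [HV, §2.1]. Gaining a degree from null-homotopic inclusions, as in Lemma 1(b), is the idea behind the nerve theorems of [MvdK, vdKL]. Lemma 2 is a version of McCullough's disc surgery [Mc, §5]. Replacing a vertex by a non-adjacent one through a highly connected common link, as in Lemma 3, comes from [BFMWZ], where the strategy is credited to Putman. The poset is modelled on Brown's [Br], and describing its elements by sets of embeddings follows Farley–Hughes [FH].

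## 2. Standard facts

"$(-1)$-connected" means nonempty, and "$m$-connected" is no condition for $m\le-2$. A join of $m_i$-connected complexes is $\big(\sum(m_i+2)-2\big)$-connected.

For a spotted handlebody $M$, let $\Sigma_M$ be $\partial M$ minus the interiors of the spots. Let $\mathcal H(M)$ be the orientation-preserving mapping class group of $M$ relative to the spots. A *meridian* is a simple closed curve in $\Sigma_M$ that bounds a disc in $M$. For (H1)–(H3) see [He], and for (C1)–(C2) see [FM, Chapters 1 and 3] and [PR, §§3 and 5].

**(H1)** A simple closed curve is a meridian if and only if it is null-homotopic in $M$. In particular, a band sum of two disjoint meridians is a meridian. Disjoint meridians bound disjoint discs, which are unique up to isotopy and cut $M$ into handlebodies.

**(H2)** If two spotted handlebodies have the same genus, every orientation-preserving homeomorphism between the unions of their spots extends to a homeomorphism of the handlebodies.

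**(H3)** Restriction embeds $\mathcal H(M)$ in the mapping class group of $\Sigma_M$ relative to its boundary. The image consists of the classes that preserve the set of meridians.

**(H4)** If $M$ has genus at least $2$, then $\mathcal H(M)$ is of type $F_\infty$. Without spots this is due to McCullough [Mc]. Adding a spot extends the group by the fundamental group of the unit tangent bundle of a compact hyperbolic surface [FM, §4.2; He, §3], which preserves type $F_\infty$.

**(C1)** On a compact hyperbolic surface with geodesic boundary, geodesic representatives of essential simple curves and arcs realize all intersection numbers simultaneously. Systems of disjoint, pairwise non-isotopic essential curves that are isotopic curve by curve are isotopic as systems. For nonperipheral essential curves in a $\pi_1$-injective subsurface, isotopy and intersection numbers are the same in the subsurface and in the surface.

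**(C2)** On a compact connected oriented surface of genus at least $3$, a mapping class that fixes every simple closed curve up to isotopy is central, and is therefore a product of boundary twists. A nonzero power of the twist about $c$ moves every curve that crosses $c$ essentially.

**(B)** Brown's criterion [Br, §§1–3]. Let a group act on a contractible complex with cell stabilizers of type $F_\infty$. Suppose the complex is an increasing union of invariant cocompact subcomplexes $K_k$. If some $K_k$ is $(m-1)$-connected, the group is of type $F_m$. If the group is of type $FP_m$, then for each $k$ the map $\tilde H_{m-1}(K_k)\to\tilde H_{m-1}(K_l)$ is zero for some $l\ge k$.

## 3. Complexes of blocks

Fix a handlebody $M$ of genus at least $3$ with at least one spot, and put $\Sigma=\Sigma_M$. Call the boundary circles of $\Sigma$ *holes*. In this section we allow $d=0$.

A *$d$-block* is a connected genus-one subsurface of $\Sigma$ whose boundary consists of $d$ holes and one meridian in the interior of $\Sigma$, its *frontier*. Since $\Sigma$ has genus at least $3$, a block is determined by its frontier. Two $d$-blocks with disjoint non-isotopic frontiers are disjoint, because they can neither be nested nor cover $\Sigma$.

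Give each isotopy class of blocks an arbitrary nonempty set of *labels*. Let $X_d$ be the simplicial complex whose vertices are the labelled isotopy classes of $d$-blocks, and whose simplices are the sets with pairwise disjoint representatives. Two labels on the same block are never adjacent. With one label per block, $X_d$ is the piece complex of [DZ1].

A *region* is a compact connected subsurface $R\subset\Sigma$ each of whose boundary circles is a hole or an interior meridian that bounds no disc in $\Sigma$. Write $g(R)$ for its genus and $a(R)$ for the number of holes it contains. By (H1), $R$ is the spotted boundary of a handlebody of genus $g(R)$. Let $X_d(R)$ be the full subcomplex of $X_d$ on the blocks that can be isotoped into $R$.

**Theorem B.** *Let $d\ge0$ and $n\ge-1$. Then $X_d(R)$ is $n$-connected whenever*
$$g(R)\ge 2n+3\qquad\text{and}\qquad a(R)\ge d+(n+1)(2d-1).$$

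The second condition is empty for $d=0$, and reads $a(R)\ge n+2$ for $d=1$.

We write $R-\tau$ for the complement in $R$ of an open regular neighbourhood of $\tau$. Suppose $\tau$ is a system of disjoint blocks or essential meridians in $R$. Then the components of $R-\tau$ are regions. By (C1), a block in $R$ can be made disjoint from each member of $\tau$ exactly when it can be isotoped into one of these components. For example, the link of a vertex $p$ in $X_d(R)$ is $X_d(R-p)$.

### Three lemmas

**Lemma 1.** *Let $X$ be a full subcomplex of a simplicial complex $U$, and let $n\ge0$. Call a simplex $\tau$ of $U$ outer if it has no vertex in $X$, and put $X_\tau=X\cap\operatorname{lk}\tau$. Suppose $X_\tau$ is $(n-1-\dim\tau)$-connected for every outer $\tau$.*

*(a) The pair $(U,X)$ is $n$-connected.*

*(b) Suppose also that $X_\tau$ is $(n-\dim\tau)$-connected when $\dim\tau\ge1$, and that for each outer vertex $y$, every map $S^n\to X_y$ is null-homotopic in $X$. Then every map $S^n\to X$ that is null-homotopic in $U$ is null-homotopic in $X$.*

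*Proof.* Build $U$ from $X$ by attaching $\tau*X_\tau$ along $\partial\tau*X_\tau$ for the outer simplices $\tau$, in order of increasing $k=\dim\tau$. The first complex is contractible, and the second is the $k$-fold suspension of $X_\tau$. If $X_\tau$ is $m$-connected, this step therefore amounts, up to homotopy, to attaching cells of dimension at least $m+k+2$ [Ha, Proposition 4.15]. So all new cells have dimension at least $n+1$, which proves (a).

In (b), cells of dimension $n+1$ come only from outer vertices, and their attaching maps are null-homotopic in $X$. Hence $X$ is a retract of its union with these cells. Cellular approximation finishes the proof. ∎

Let $D(R)$ be the complex whose vertices are the isotopy classes of meridians in $R$ that do not separate $R$, and whose simplices are the pairwise disjoint sets. The union of the curves of a simplex may separate $R$.

**Lemma 2.** *If $g(R)\ge1$, then $D(R)$ is contractible.*

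*Proof.* Fix a vertex $\delta$, and represent all vertices by geodesics in a hyperbolic metric on $R$. We show that the inclusion of any finite subcomplex $K$ is null-homotopic, by induction on the sum of the intersection numbers $i(c,\delta)$ over the vertices $c$ of $K$. If the sum is zero, $K$ lies in the star of $\delta$.

Otherwise pass to the universal cover $\tilde M$. Every lift of a meridian is a closed curve that bounds a disc, and so separates $\partial\tilde M$. Thus a fixed lift $\tilde\delta$ of $\delta$ meets at least twice every lifted meridian that it crosses. Choose a shortest subarc $\tilde w$ of $\tilde\delta$ whose two ends lie on a single lift $\tilde c$ of some vertex $c\ne\delta$ of $K$.

The interior of $\tilde w$ misses $\tilde c$, so $\tilde w$ leaves and returns to $\tilde c$ on the same side. Let $\tilde c'\ne\tilde c$ be a lift of $c$ or of a neighbour of $c$ in $K$. It is disjoint from $\tilde c$, so both ends of $\tilde w$ lie on one side of it. If $\tilde w$ crossed $\tilde c'$, it would cross twice, giving a shorter subarc. Hence the image $w$ of $\tilde w$ meets $c$ only at its ends, and misses all neighbours of $c$ in $K$.

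A thin neighbourhood of $c\cup w$ is a pair of pants that lifts to $\tilde M$. Its boundary therefore consists of a copy of $c$ and two meridians $c_1,c_2$. Both miss $c$ and its neighbours, and both meet $\delta$ in fewer points than $c$ does. Since $[c_1]+[c_2]=[c]\ne0$ in $H_1(R,\partial R;\mathbb Z/2)$, one of them, say $c_1$, is nonseparating. Replacing $c$ by $c_1$ defines a simplicial map $K\to D(R)$ contiguous to the inclusion. The induction hypothesis applies to its image. ∎

The next lemma moves a sphere off an arc.

**Lemma 3.** *Let $n\ge0$ and $g(R)\ge2$. Suppose $X_d(Q)$ is $(n-1)$-connected for every region $Q$ with $g(Q)=g(R)-1$ and $a(Q)=a(R)-d$. Let $\alpha$ be a simple arc in $R$ joining distinct boundary circles $s$ and $t$, where $s$ is not a hole. Put $R'=R-(s\cup\alpha\cup t)$. Then every map $S^n\to X_d(R)$ is homotopic to a map into $X_d(R')$.*

*Proof.* The blocks $p$ that contain $t$ as a hole are pairwise non-adjacent, and their links $X_d(R-p)$ are $(n-1)$-connected. By Lemma 1(a), we may assume that the sphere maps into a finite subcomplex $K$, of dimension at most $n$, none of whose blocks contains $t$.

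Make $\alpha$ and the frontiers of the vertices of $K$ geodesic in $R$. Both ends of $\alpha$ lie outside all these blocks. We induct on the sum, over the vertices of $K$, of the intersection numbers of their frontiers with $\alpha$. If it is zero, then $K\subset X_d(R')$.

Otherwise follow $\alpha$ from $s$ until it first meets a block $p$ of $K$, choosing any one in case of a tie. Call this initial segment $\alpha_0$. Every neighbour of $p$ in $K$ misses $s\cup\alpha_0\cup p$, and so misses a thin regular neighbourhood $q$ of this set. The surface $q$ has genus one. Its boundary consists of the $d$ holes of $p$, the circle $s$, and a band sum $c$ of $s$ with the frontier of $p$.

Let $\alpha_1$ be the segment of $\alpha$ from $s$ to the point where it first leaves $q$, and put
$$p'=q-(s\cup\alpha_1).$$
This is a $d$-block with the same holes as $p$, since its frontier is the band sum of the meridians $s$ and $c$ along $\alpha_1$. Each of the two band sums removes one intersection with $\alpha$. So the frontier of $p'$ meets $\alpha$ in two fewer points than that of $p$. Give $p'$ any label.

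Put $L=X_d(R-q)$. It contains $\operatorname{lk}_K(p)$ and is $(n-1)$-connected by hypothesis. Both $p$ and $p'$ lie in $q$, so $X_d(R)$ contains the suspension
$$(p*L)\cup(p'*L),$$
which is $n$-connected. Replacing $p$ by $p'$ defines a simplicial map $K\to X_d(R)$. On the star of $p$ in $K$, this map and the inclusion both take values in the suspension, and they agree on $\operatorname{lk}_K(p)$. The star has dimension at most $n$, so they are homotopic relative to $\operatorname{lk}_K(p)$. Thus the new map is homotopic to the inclusion of $K$, and the induction hypothesis applies to its image. ∎

### Proof of Theorem B

We run the following induction on $g=g(R)$ first for $d=0$, and then for each $d\ge1$. Put $a=a(R)$ and $X=X_d(R)$. Since $g\ge1$ and $a\ge d$, the region $R$ contains a $d$-block by (H2). This settles $n=-1$. The hypotheses persist when $n$ is lowered, so it suffices to contract every map $S^n\to X$ for $n\ge0$.

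For a region $Q$ put
$$W(Q)=\begin{cases}D(Q)&\text{if }d=0,\\ X_0(Q)&\text{if }d\ge1.\end{cases}$$
By Lemma 2, or by the case $d=0$, the complex $W(Q)$ is $m$-connected whenever $g(Q)\ge2m+3$. Let $U$ be the complex whose vertices are those of $X$ and of $W(R)$, and whose simplices are the sets with pairwise disjoint representatives. A curve inside a block does not count as disjoint from it. Both $X$ and $W(R)$ are full subcomplexes of $U$.

**Step 1: $U$ is $n$-connected.** For a $k$-simplex $\sigma$ of $X$ we have $W(R)\cap\operatorname{lk}\sigma=W(R-\sigma)$. This is $(n-1-k)$-connected, since $R-\sigma$ has genus $g-k-1\ge2(n-1-k)+3$. By Lemma 1(a), the pair $(U,W(R))$ is $n$-connected. As $W(R)$ is $n$-connected, so is $U$.

It remains to verify the hypotheses of Lemma 1(b) for $X\subset U$.

**Step 2: the complexes $X_\tau$.** Let $\tau$ be a $k$-simplex of $W(R)$. We claim that $X_\tau$ is $m$-connected if $m\le n$ and $g-k-1\ge2m+3$.

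If $d\ge1$, then $X_\tau=X_d(R-\tau)$, where $R-\tau$ has genus $g-k-1$ and $a$ holes. The claim is the induction hypothesis.

If $d=0$, then $X_\tau$ is the join of the complexes $X_0(R_i)$ over the components $R_i$ of $R-\tau$. Their genera satisfy $g_i<g$ and $\sum g_i\ge g-k-1$. By induction, $X_0(R_i)$ is $(\lceil g_i/2\rceil-2)$-connected. Since $\sum\lceil g_i/2\rceil\ge m+2$, the join is $m$-connected.

The claim applies with $m=n-1$ when $k=0$, and with $m=n-k$ when $k\ge1$, as required.

**Step 3: for each vertex $y$ of $W(R)$, every map $S^n\to X_y=X_d(R-y)$ is null-homotopic in $X$.** We apply Lemma 3, starting in the region $R-y$, which has genus $g-1\ge2$.

- If $d=0$, apply it once, to an arc joining the two sides of the curve $y$.
- If $d\ge1$, apply it $d$ times. The first arc joins the frontier of $y$ to a hole. Each later arc joins the boundary circle just created to a further hole.

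The regions $Q$ in the hypothesis of Lemma 3 have genus $g-2\ge2(n-1)+3$. When $d\ge1$, they have at least
$$a-(d-1)-d\ \ge\ d+n(2d-1)$$
holes. So that hypothesis holds by induction.

In both cases the final region is $R-p$, where $p$ is the $d$-block obtained by thickening $y$ together with the chosen arcs and holes. The sphere has been moved into $X_d(R-p)$. This is the link of a vertex of $X$, so the sphere is null-homotopic in $X$.

Step 1 and Lemma 1(b) now contract every map $S^n\to X$. ∎

## 4. A contractible poset for $G$

Return to $T$ and $G$, with $d\ge1$. Replacing $O$ by a larger suited handlebody changes neither $G$ nor $d$, and does not change $r$ when $d=1$. So we assume $g(O)\ge3$.

Identify $Y$ with one fixed piece, and let $B$ be the union of this piece and all its descendants. For each piece $Z$, let $\beta_Z\colon B\to T$ be the embedding that is rigid on all pieces and sends $Y$ to $Z$.

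A *branch* is an embedding $e\colon B\to T$ taking $B\cap\partial T$ into $\partial T$. We identify two branches if they send each simple closed curve of $B\cap\partial T$ to isotopic curves of $\partial T$. The *children* of $e$ are the branches $e\beta_Z$, where $Z$ runs over the children of $Y$. The group $G$ acts on branches by composition, respecting children. The branches $\beta_Z$ are pairwise distinct.

For a suited handlebody $M$, put
$$\widehat M=\{\beta_Z: Z\text{ is a piece outside }M\}.$$
The *roots* of $\widehat M$ are its elements that are not children of other elements. There is one for each spot of $M$.

**Lemma 4.** *Let $M$ and $N$ be suited.*

*(a) Extension by the identity identifies $\mathcal H(M)$ with the pointwise stabilizer of $\widehat M$ in $G$.*

*(b) If $f\in G$ and $f\widehat N=\widehat M$, then $f$ has a representative that maps $N$ onto $M$ and is rigid outside $N$.*

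*Proof.* (a) Clearly $\mathcal H(M)$ fixes $\widehat M$ pointwise. Conversely, suppose $f$ does. Then $f$ fixes every curve outside $\Sigma_M$ up to isotopy. Being asymptotically rigid, it is the identity on all but finitely many pieces. Choose a suited $M'$ that supports $f$ and contains at least three pieces beyond each spot of $M$.

The restriction of $f$ to $\Sigma_{M'}$ can be isotoped to fix $\partial\Sigma_M$ pointwise. Apply (C2) to each component of $\Sigma_{M'}-\Sigma_M$. This shows that the restriction is the product of a class $\varphi$ supported in $\Sigma_M$ and powers of the twists about the circles of $\partial\Sigma_{M'}$. Each of these circles is crossed essentially by a curve in $\partial T$ that misses $\Sigma_M$ and the other circles. Since $f$ fixes that curve, all the powers are zero.

Now $\varphi$ preserves the meridians of $M'$, and hence those of $M$, since $\pi_1M$ injects into $\pi_1M'$. By (H3) for $M$ and $M'$, the element $f$ comes from $\mathcal H(M)$.

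If an element of $\mathcal H(M)$ is trivial in $G$, it fixes all curves. By (C2) it restricts to a product of twists about $\partial\Sigma_M$. The powers vanish as before, by considering a curve that crosses just one of these circles. So the element is trivial by (H3).

(b) The element $f$ matches the roots of $\widehat N$ with those of $\widehat M$. Up to isotopy it therefore carries $\partial\Sigma_N$ to $\partial\Sigma_M$, and so carries the compact surface $\Sigma_N$ to $\Sigma_M$. Thus $N$ and $M$ have the same genus. By (H2), some homeomorphism $f'$ maps $N$ onto $M$, is rigid outside $N$, and matches the roots in the same way. By (a), $f'^{-1}f\in\mathcal H(N)$. ∎

Let
$$P=\{f\widehat M: f\in G,\ M\text{ suited}\},$$
ordered by *reverse* inclusion. Define the height of $f\widehat M$ to be the height of $M$. This is well defined by Lemma 4(b). Write $|P|$ for the order complex, and $P_k$ for its full subcomplex on the elements of height at most $k$.

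**Lemma 5.** *The complex $|P|$ is contractible, each $P_k$ is $G$-cocompact, and all simplex stabilizers are of type $F_\infty$.*

*Proof.* Every element of $P$ is closed under taking children. By asymptotic rigidity, it contains $\widehat N$ for all sufficiently large suited $N$. Hence $P$ is directed, and $|P|$ is contractible. The same two observations give
$$\{v\in P: v\ge\widehat M\}=\{\widehat N: N\supset M\text{ suited}\}.\tag{1}$$
In particular, height is strictly increasing along chains, and every chain is a translate of a chain $\widehat M_0<\dots<\widehat M_j$. There are finitely many suited handlebodies of height at most $k$, so $P_k$ is cocompact.

The stabilizer of such a chain permutes the finitely many roots of $\widehat M_0$. By Lemma 4(a), the kernel of this action is $\mathcal H(M_0)$. So the stabilizer is of type $F_\infty$ by (H4). ∎

**Lemma 6.** *If $M$ is suited of height $k\ge r$, then $|P_{<\widehat M}|$ is homotopy equivalent to $X_d(\Sigma_M)$, for a labelling in which every block has at least two labels.*

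*Proof.* Let $p$ be a $d$-block in $\Sigma_M$. A disc bounded by its frontier cuts off a solid torus containing $p$ from $M$. A *marking* of $p$ is a branch represented by an embedding that maps $Y$ onto such a solid torus, maps $A_0$ onto the disc, and maps the other pieces of $B$ rigidly to pieces outside $M$.

Markings exist by (H2). Precomposing a marking with the twist about a nonseparating disc of $Y$ gives a different marking, by (C2). A marking determines its block up to isotopy, and is unchanged by isotopies of $M$ relative to the spots. We take the markings as labels.

For $v<\widehat M$, define
$$\sigma(v)=\{e\in v\setminus\widehat M:\text{ all children of }e\text{ lie in }\widehat M\}.$$

*The set $\sigma(v)$ is a simplex of $X_d(\Sigma_M)$.* Write $v=f\widehat N$. By (1), $f^{-1}\widehat M=\widehat{N'}$ for a suited $N'\supsetneq N$. By Lemma 4(b), we may assume that $f$ maps $N'$ onto $M$ and is rigid outside $N'$. Then $\sigma(v)$ consists of the $f\beta_Z$ for which $Z$ lies in $N'$, does not lie in $N$, and has no child in $N'$. Such pieces exist and are pairwise disjoint. So these branches are markings of disjoint blocks.

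*If $\sigma=\{e_1,\dots,e_j\}$ is a simplex of $X_d(\Sigma_M)$, then $\widehat M\cup\sigma\in P$.* By (H1), we may assume that the solid tori $e_i(Y)$ are disjoint. Counting holes gives $jd\le r+k(d-1)\le kd$, so $j\le k$. Cutting these tori off $M$ leaves a spotted handlebody $M'$ with the same genus and number of spots as a suited handlebody $N$ of height $k-j$.

The rest of $T$ consists of one embedded copy of $B$ at each spot of $M'$. Each of these embeddings is an $e_i$ or a root of $\widehat M$. Match the roots $\beta_Z$ of $\widehat N$ bijectively with these embeddings, and define $f$ outside $N$ by requiring $f\beta_Z$ to be the matched embedding. By (H2), $f$ extends by a homeomorphism $N\to M'$. It maps the union of $N$ and $j$ adjacent pieces onto $M$, and is rigid elsewhere. So $f\in G$ and $f\widehat N=\widehat M\cup\sigma$.

We now have order-reversing maps $v\mapsto\sigma(v)$ and $\sigma\mapsto\widehat M\cup\sigma$ between $P_{<\widehat M}$ and the face poset of $X_d(\Sigma_M)$. One composite is the identity. The other satisfies $v\le\widehat M\cup\sigma(v)$, and so is homotopic to the identity. ∎

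## 5. Proof of Theorem A

By Lemma 5, Brown's criterion (B) applies to the filtration of $|P|$ by the $P_k$. Distinct elements of equal height are incomparable. So $P_k$ is obtained from $P_{k-1}$ by coning off $|P_{<v}|$ for each $v$ of height $k$. For $k\ge r$, Lemma 6 identifies each of these, up to homotopy, with a complex $L=X_d(\Sigma_M)$, where
$$g(\Sigma_M)=g(O)+k,\qquad a(\Sigma_M)=r+k(d-1).$$

**Positive statements.** Let $m\ge0$ be arbitrary if $d\ge2$, and let $m=r-1$ if $d=1$. By Theorem B, the complexes $L$ are $(m-1)$-connected for all large $k$. Hence the pair $(|P|,P_k)$ is $m$-connected for large $k$. Since $|P|$ is contractible, $P_k$ is then $(m-1)$-connected, and $G$ is of type $F_m$ by (B).

**Negative statement.** Let $d=1$ and let $k$ be large. There are $r$ holes, so $\dim L\le r-1$. By (H2), $\Sigma_M$ contains $r$ disjoint blocks. Choosing two labels on each gives a subcomplex $S^0*\dots*S^0=S^{r-1}$ of $L$. As $L$ has no $r$-simplices, $\tilde H_{r-1}(L)\ne0$. Since $L$ is $(r-2)$-connected, its other reduced homology groups vanish.

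Thus, for all large $k$, the group $H_i(P_{k+1},P_k)$ is nonzero exactly when $i=r$. It follows that $H_r(P_k)\cong H_{r+1}(|P|,P_k)=0$ for large $k$. The sequence of the pair $(P_{k+1},P_k)$ therefore gives an exact sequence
$$0\to H_r(P_{k+1},P_k)\to\tilde H_{r-1}(P_k)\to\tilde H_{r-1}(P_{k+1})\to0.$$
So, for large $k$, the groups $\tilde H_{r-1}(P_k)$ are all nonzero and the maps between them are all surjective. No composite of these maps is zero. By (B), $G$ is not of type $FP_r$. ∎

## References

[ABFPW] J. Aramayona, K.-U. Bux, J. Flechsig, N. Petrosyan, X. Wu, *Asymptotic mapping class groups of Cantor manifolds and their finiteness properties*, with an appendix by O. Randal-Williams, Rev. Mat. Iberoam. 40 (2024), 2003–2072.

[ABKL] J. Aramayona, K.-U. Bux, H. Kim, C. J. Leininger, *Surface Houghton groups*, Math. Ann. 389 (2024), 4301–4318.

[BFMWZ] K.-U. Bux, M. G. Fluch, M. Marschler, S. Witzel, M. C. B. Zaremsky, *The braided Thompson's groups are of type $F_\infty$*, J. Reine Angew. Math. 718 (2016), 59–101.

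[Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987), 45–75.

[DZ1] S. Domingo-Zubiaga, *Finiteness properties of asymptotically rigid handlebody groups*, arXiv:2504.05787.

[DZ2] S. Domingo-Zubiaga, *An explicit presentation for asymptotically rigid mapping class groups*, arXiv:2603.25586.

[FH] D. S. Farley, B. Hughes, *Finiteness properties of locally defined groups*, arXiv:2010.08035.

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GLU] A. Genevois, A. Lonjou, C. Urech, *Asymptotically rigid mapping class groups, I: Finiteness properties of braided Thompson's and Houghton's groups*, Geom. Topol. 26 (2022), 1385–1434.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[He] S. Hensel, *A primer on handlebody groups*, in Handbook of Group Actions V, Adv. Lect. Math. 48, International Press, 2020, 143–177.

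[HV] A. Hatcher, K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017), 1871–1916.

[HW] A. Hatcher, N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010), 205–269.

[Mc] D. McCullough, *Virtually geometrically finite mapping class groups of 3-manifolds*, J. Differential Geom. 33 (1991), 1–65.

[MvdK] B. Mirzaii, W. van der Kallen, *Homology stability for symplectic groups*, arXiv:math/0110163.

[PR] L. Paris, D. Rolfsen, *Geometric subgroups of mapping class groups*, J. Reine Angew. Math. 521 (2000), 47–83.

[SW] R. Skipper, X. Wu, *Finiteness properties for relatives of braided Higman–Thompson groups*, Groups Geom. Dyn. 17 (2023), 1357–1391.

[vdKL] W. van der Kallen, E. Looijenga, *Spherical complexes attached to symplectic lattices*, arXiv:1001.0883.
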